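\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=25mm]{geometry}
\newcommand{\E}{{\cal E}}
\newcommand{\sect}[1]{\begin{center}{\bf #1}\end{center}}
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}

\begin{document}

\title{\large\bf Cascade of phase transitions in 1D localization by point scatterers\\
and its observability in optics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}\small
The phase $\psi$ of the transfer matrix of a 1D disordered system has been predicted to undergo a transition inside the allowed band, with a square root singularity that is visible in an optical waveguide but absent from the Landauer resistance. We study the singularities of the distribution $P(\psi)$ rigorously, for randomly placed point scatterers of arbitrary concentration $n$. They occur at exactly the same energies as those of the complex Lyapunov exponent. For any distribution of scatterer strengths with a finite mean there is no transition at $\E>0$, and there is a transition of infinite order at the unshifted band edge $\E=0$. If the strengths take finitely many values, power-law transitions arise at the levels $-\kappa^2$ of clusters of $m$ coincident scatterers. Their exponent is $(n/\kappa)\sqrt{1-p_+p_-}+m-1$, where $p_\pm$ is the probability of the strength $\pm2\kappa$. For attractive scatterers this gives the complete list of singular points. For suitable pairs of strengths the singular points fill the forbidden band densely. In a single-mode waveguide the power-law transitions show up both in the phase statistics and in the decay rate of the intensity.
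\end{quote}

\sect{1. Introduction}

A 1D disordered sample occupying the interval $0<x<L$ is conveniently characterized by its transfer matrix $T$. Let the wave be $Ae^{ikx}+Be^{-ikx}$ in the left lead and $Ce^{ik(x-L)}+De^{-ik(x-L)}$ in the right one. Time-reversal symmetry and flux conservation give \cite{ATAF}
$$
\begin{pmatrix}A\\B\end{pmatrix}=T\begin{pmatrix}C\\D\end{pmatrix},\qquad
T=\begin{pmatrix}\sqrt{\rho+1}\,e^{i\varphi}&\sqrt\rho\,e^{i\theta}\\
\sqrt\rho\,e^{-i\theta}&\sqrt{\rho+1}\,e^{-i\varphi}\end{pmatrix},
\eqno(1)
$$
where $\rho$ is the Landauer resistance. Up to a sign and a constant shift, the combinations
$$
\psi=\theta-\varphi\,,\qquad \chi=\theta+\varphi
\eqno(2)
$$
are the phases of reflection from the two ends. Their distributions are far from uniform near the band edge and in the forbidden band.

Suslov \cite{S22} argued that the distinction between allowed and forbidden bands survives disorder as a transition in $P(\psi)$, at an energy $\E_0$ inside the allowed band, while $P(\rho)$ stays regular. Bozhevolnyi and Suslov \cite{BS} proposed to detect this transition in a single-mode waveguide with point scatterers, as a square root singularity in the frequency dependence of the wave amplitude. The proposal was developed in \cite{S24a,S24b}. These arguments concern the limit of dense weak scatterers and rest on a complex continuation of $\psi$. They do not prove that a measurable average is non-analytic.

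We solve this problem for the Frisch--Lloyd model \cite{FL},
$$
-u''+\sum_jv_j\,\delta(x-x_j)\,u=\E u\,.
\eqno(3)
$$
The points $x_j$ form a Poisson process of concentration $n>0$. The strengths $v_j\ne0$ are independent, with a common distribution $\mu$ and $\langle|v|\rangle<\infty$. Neither $n$ nor $v_j$ is assumed small. In the leads $k^2=\E+\Delta$ with $\Delta>0$, so that energies $-\Delta<\E\le0$ can also be probed.

Some singularities of the density of states of this model have long been known. For repulsive scatterers there is a Lifshitz tail at $\E=0$ \cite{FL,Kot}, and an exponential $\mu$ is exactly solvable \cite{N83}. For dilute attractive scatterers, Schmidt \cite{Sch} found a power law with exponent $n/\kappa$ at the level $-\kappa^2$ of one impurity (see also \cite{Mor,LGP}). Halperin \cite{H67} explained such laws by isolated configurations. For lattice chains his argument gives a rigorous upper bound on the H\"older exponent \cite{ST}, and it predicts dense families of singularities \cite{NL}. A related power law for products of Ising transfer matrices was predicted in \cite{DH} and proved in \cite{GGG}. To our knowledge, no exact local expansion at finite concentration and no complete list of singular energies has been established for (3).

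We first show that $P(\psi)$ and the Lyapunov exponent have the same singular points (Sec.2). The main results are stated in Sec.3 and proved in Secs.4--6. They contain Schmidt's exponent as a special case. They also give the higher transitions, and show that Schmidt's exponent has to be modified when scatterers of opposite strengths are present. Optical consequences are discussed in Sec.7.

\sect{2. Evolution equations}

The logarithmic derivative $z=u'/u$ obeys
$$
z'=-\E-z^2\quad\mbox{between scatterers},\qquad z\to z+v_j\quad\mbox{at }x_j\,.
\eqno(4)
$$
Setting $A=0$ in (1) corresponds to $z(0)=-ik$ and gives
$$
\sqrt{\frac{\rho}{1+\rho}}\;e^{i\psi}=\frac{z(L)+ik}{z(L)-ik}\,.
\eqno(5)
$$
The real transfer matrices of unit intervals are independent, identically distributed, and have a finite logarithmic moment. The group they generate contains shears with different fixed directions, so it is non-compact and preserves no finite set of directions. Furstenberg's theory \cite{BL} then gives two facts at every real $\E$. First, $\ln\rho/L\to2\gamma>0$ almost surely, where $\gamma$ is the Lyapunov exponent.\footnote{The symbols $\gamma$ and $v$ have a different meaning in \cite{BS}.} Second, $z(L)$ converges in distribution to the unique stationary distribution $P(z)$ on the real line, which has no atoms. The limiting distribution $P(\psi)$ is its image under $z=k\cot(\psi/2)$.

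We use the classical Fourier method \cite{FL,H65,Kot,GTT}. Stationarity means that the probability current of (4) is constant,
$$
(\E+z^2)P(z)-n\int\mu(dv)\int_{z-v}^zP(z')\,dz'=N\,.
\eqno(6)
$$
Here $N$ is the number of nodes of $u$ per unit length, i.e.\ the integrated density of states. By (6) and the absence of atoms, $P(z)$ has a density. For $s>0$ its characteristic function $F(s)=\langle e^{isz}\rangle$ satisfies
$$
F''=[\E+q(s)]F\,,\qquad q(s)=\frac{in}{s}\,[\hat\mu(s)-1]\,,\qquad
\hat\mu(s)=\langle e^{ivs}\rangle\,,
\eqno(7)
$$
$$
F(0)=1\,,\qquad F'(+0)=i\Omega\,,\qquad \Omega=\gamma+i\pi N\,.
\eqno(8)
$$
The real part of $F'(+0)$ comes from the Fourier transform of the constant in (6). The imaginary part expresses the formula $\gamma=\langle z\rangle$, with the average taken as a principal value. We call $\Omega$ the complex Lyapunov exponent.

The function $q$ is bounded, and $|q|\le2n/s$. We have $|F|\le1$ and $F\to0$ as $s\to\infty$, so (7) gives $F'\to0$ as well. Since Wronskians are constant, {\it every solution of (7) that tends to zero together with its derivative is proportional to $F$}.

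We call $P(\psi)$ analytic at a given energy if all its harmonics are analytic functions of $\E$ there. A transition is a point where this fails.

\medskip\noindent
{\bf Proposition.} {\it For $\E>-\Delta$ and $l=1,2,\dots$,
$$
\langle e^{-il\psi}\rangle={\cal A}_l(\E)+{\cal B}_l(\E)\,\Omega(\E)\,,
\eqno(9)
$$
where ${\cal A}_l$, ${\cal B}_l$ are analytic and the ${\cal B}_l$ have no common zero. Hence $P(\psi)$ is analytic exactly where $\Omega$ is.}

\medskip\noindent
{\it Proof.} We have $e^{-i\psi}=(z-ik)/(z+ik)$. The Laplace transform of the Laguerre polynomials gives
$$
\langle e^{-il\psi}\rangle=1-2k\int_0^\infty e^{-ks}L^{(1)}_{l-1}(2ks)\,F(s)\,ds\,.
\eqno(10)
$$
Write $F=F_1+i\Omega F_2$, where the solutions $F_1$, $F_2$ have initial data $(1,0)$, $(0,1)$ and are entire in $\E$. We have $q\to0$, and $\re\sqrt\E<k$ at real energies. By Gronwall's inequality, both solutions are therefore $O(e^{k's})$ with some $k'<k$, uniformly in a small complex neighborhood of the given energy. This proves (9). If all ${\cal B}_l$ vanished, all moments of $e^{-ks}F_2$ would vanish. The Laplace transform of $F_2$ would then be zero, which is impossible. $\square$

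\medskip
At fixed $\E$, the coefficient ${\cal B}_1$ is a nonzero analytic function of $k$. Thus the first harmonic already reveals a transition, except for isolated values of $k$.

We shall also need a Riccati form of (7). For $\lambda^2=\E\ne0$ put
$$
F=\Phi\,(1+y)\,,\qquad F'=-\lambda\Phi\,(1-y)\,.
\eqno(11)
$$
Then
$$
y'=2\lambda y+\frac{q}{2\lambda}(1+y)^2\,,\qquad
\frac{\Phi'}{\Phi}=-\lambda-\frac{q}{2\lambda}(1+y)\,.
\eqno(12)
$$

\sect{3. Phase transitions in the distribution $P(\psi)$}

The first result holds for any $\mu$, whether $\E=0$ is an edge of the spectrum or lies inside it.

\medskip\noindent
{\bf Theorem 1.} {\it The function $\Omega$ is analytic for $\E>0$ and is not analytic at $\E=0$. Nevertheless, there are constants $\Omega_j$ such that for every $J$
$$
\Omega(\E)=\sum_{j=0}^J\Omega_j\E^j+O(|\E|^{J+1})\,,\qquad\E\to\pm0\,.
\eqno(13)
$$}

So the border between the allowed and forbidden bands does survive disorder. It is not shifted, and the transition at it is of infinite order.

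Now let the strengths take finitely many values $v_a$, with probabilities $p_a>0$. A {\it cluster} is an ordered sequence $(a_1,\dots,a_m)$ with partial strengths $\sigma_l=v_{a_1}+\dots+v_{a_l}$. Let ${\cal S}$ be the set of total strengths of all clusters. If $-2\kappa_c\in{\cal S}$ with $\kappa_c>0$, then coincident scatterers of this total strength have a level at $\E_c=-\kappa_c^2$. Let $m$ be the least length of such a cluster, and put
$$
{\cal C}=\sum\frac{p_{a_1}\cdots p_{a_m}}{\prod_{l=1}^{m-1}\sigma_l(\sigma_m-\sigma_l)}\,.
\eqno(14)
$$
The sum runs over all clusters of length $m$ with $\sigma_m=-2\kappa_c$. No denominator vanishes, since otherwise a shorter cluster would exist. Let $p_\pm$ be the probability of the strength $\pm2\kappa_c$, so that $p_-=0$ for $m\ge2$. Define
$$
\nu=\frac n{\kappa_c}\sqrt{1-p_+p_-}+m-1\,,\qquad
a=\frac n{2\kappa_c}\left(1-\sqrt{1-p_+p_-}\right),
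\eqno(15)
$$
$$
G=\frac{\nu\,\Gamma(a+\nu)}{(a+\nu)\Gamma(\nu)\Gamma(a+1)}\,,\qquad
\Xi_\nu(\zeta)=\begin{cases}\Gamma(-\nu)\,\zeta^\nu,&\nu\mbox{ non-integer},\\
(-1)^{\nu+1}\zeta^\nu\ln\zeta/\nu!\,,&\nu\mbox{ integer},\end{cases}
\eqno(16)
$$
with principal branches. Note that $G>0$, and $G=1$ if $p_+p_-=0$.

\medskip\noindent
{\bf Theorem 2.} {\it Let the strengths take finitely many values.

(i) If $\kappa>0$ and $-2\kappa$ is not in the closure of ${\cal S}$, then $\Omega$ is analytic at $\E=-\kappa^2$.

(ii) If $-2\kappa_c\in{\cal S}$ and ${\cal C}\ne0$, then as $\E\to\E_c$ from either side
$$
\Omega(\E)={\cal P}(\E-\E_c)-i^{m-1}n^m\,{\cal C}\,G\,Z\;
\Xi_\nu\!\left(i\,\frac{\E-\E_c}{\kappa_c}\right)+O(|\E-\E_c|^{\nu+\eta})\,.
\eqno(17)
$$
Here ${\cal P}$ is a polynomial of degree at most $\nu$, $\eta>0$, and
$$
Z=\lim_{s\to\infty}\frac14\,s^{\nu+1-m}e^{-2i\kappa_cs}
\left[F(s)+\frac{F'(s)}{i\kappa_c}\right]^2_{\E=\E_c}.
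\eqno(18)
$$
This limit exists and is not zero.}

\medskip
The singularity (17) is present in $\gamma$ and in $N$ separately. For non-integer $\nu$, the singular term has the factors $e^{\pm i\pi\nu/2}$ on the two sides of $\E_c$. These are linearly independent over the reals, so neither its real nor its imaginary part can vanish on both sides. For integer $\nu$ the same conclusion follows from $\ln\zeta=\ln|\zeta|\pm i\pi/2$.

The condition ${\cal C}\ne0$ holds in the following three cases.

\medskip\noindent
{\it Attractive scatterers.} If all $v_a<0$, every term in (14) is positive and ${\cal S}$ is discrete. The singular points of $\Omega$ are then exactly $\E=0$ and $\E=-\sigma^2/4$ with $\sigma\in{\cal S}$. For identical scatterers of strength $-v$,
$$
\E_m=-\frac{m^2v^2}4\,,\qquad \nu_m=\frac{2n}{mv}+m-1\,,\qquad
{\cal C}=\frac1{v^{2m-2}\,[(m-1)!]^2}\,,\qquad m=1,2,\dots
\eqno(19)
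$$
The exponent $\nu_1$ is that of Schmidt. It need not be the smallest one: $\nu_2<\nu_1$ for $n>v$. The exponents have a simple meaning in Halperin's picture, although the proof does not use it. Keeping the level within $\delta\E$ of $\E_c$ requires empty intervals on both sides of the cluster, which costs a factor $|\delta\E|^{n/\kappa_c}$. Each of the $m-1$ distances inside the cluster costs one more factor $|\delta\E|$.

\medskip\noindent
{\it Strengths $\pm v$.} The shortest clusters of negative total strength contain only attractive scatterers, so ${\cal C}>0$. The singular points are again $0$ and the $\E_m$, and $\nu_m$ is given by (19) for $m\ge2$. At the first level, however,
$$
\nu_1=\frac{2n}v\sqrt{1-p_+p_-}\,,
\eqno(20)
$$
which equals $\sqrt3\,n/v$ for disorder with zero mean. The count of isolated configurations fails here. An attractive scatterer takes $z$ from the stable fixed point $\kappa_c$ of (4) to the unstable one $-\kappa_c$, and a repulsive scatterer can take it back.

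\medskip\noindent
{\it Incommensurate strengths.} Let there be two strengths $v_1<0<v_2$ with irrational ratio $\tau=v_2/v_1$. Then ${\cal S}$ is dense in the real line, and the total strength of a cluster fixes the numbers $m_1$, $m_2$ of scatterers of each kind. Hence
$$
{\cal C}=p_1^{m_1}p_2^{m_2}v_1^{2-2m}{\cal Q}(\tau)\,,
$$
where ${\cal Q}$ is a rational function with rational coefficients. By (14) it is positive at positive arguments. It therefore cannot vanish at a transcendental $\tau$, or at an algebraic $\tau$ with a positive conjugate, such as $-\sqrt2$. For these ratios $\Omega$ is analytic at every $\E>0$ and {\it at no} $\E\le0$. By the Proposition, the same is true of $P(\psi)$ on $\E>-\Delta$.

\sect{4. Transition at the band edge}

This section proves Theorem 1.

\medskip\noindent
{\it Analyticity.} Let $\E$ lie in the complex plane cut along $(-\infty,0]$, and take $\re\lambda>0$. For $s\ge s_0$ with $s_0$ large, the equation
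$$
y(s)=-\frac1{2\lambda}\int_s^\infty e^{2\lambda(s-t)}q(t)\,[1+y(t)]^2dt
$$
is a contraction on the functions with $|y|\le1$, locally uniformly in $\lambda$. Its solution is holomorphic in $\E$ and is $O(1/s)$. By (12), the corresponding solution of (7) and its derivative are of size $\exp[-s\re\lambda+o(s)]$. The decaying solution is unique up to a factor, so its ratio $F'(0)/iF(0)$ is a meromorphic function $\tilde\Omega$ in the cut plane. For $\E>0$ this ratio is finite and equals $\Omega$. Thus $\Omega$ is analytic there.\footnote{The decay is locally uniform in $\E$. Hence (10) shows that $P(\psi)$ is analytic for $\E>0$ in the case $\Delta=0$ too.}

\medskip\noindent
{\it Singularity at zero.} Suppose that $\Omega$ extends holomorphically to a disc $|\E|<2r$. The extension coincides with $\tilde\Omega$ in the cut disc. Define $F$ in the whole disc by (7), (8), and put
$$
\ell_s(\E)=\frac1{2s}\ln\left(|F(s)|^2+|F'(s)|^2\right).
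$$
These functions are subharmonic. By Gronwall's inequality they are bounded above on $|\E|\le r$, uniformly in $s\ge1$. On the circle $|\E|=r$ they tend to $-\re\sqrt\E$, except possibly at $\E=-r$. The mean value inequality and Fatou's lemma give $\limsup_{s\to\infty}\ell_s(0)<0$.

On the other hand, let $\E=0$ and $\delta>0$. The logarithmic derivative of $(\delta^2|F|^2+|F'|^2)^{1/2}$ is at least $-\delta-|q|/\delta$. Since $q\to0$ and $\delta$ is arbitrary, $\liminf_{s\to\infty}\ell_s(0)\ge0$. This is a contradiction.

\medskip\noindent
{\it Order of the transition.} Consider the equation $f''=qf+g$. Separate the strengths with $|v|\le v_0$ from the rest, and write $\hat\mu=K'+\hat\mu_0$, where
$$
K(s)=\int_{|v|>v_0}\frac{e^{ivs}}{iv}\,\mu(dv)\,.
$$
The function $K$ is bounded, and $\sup|\hat\mu_0|\to0$ as $v_0\to0$. In the variables $t=2\sqrt s$ and $\tilde f=\sqrt s\,(f'-inKf/s)$ the equation reads
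$$
\frac d{dt}\begin{pmatrix}f\\\tilde f\end{pmatrix}=
\left[\begin{pmatrix}0&1\\-in&0\end{pmatrix}
+\begin{pmatrix}0&0\\in\hat\mu_0&0\end{pmatrix}+O(1/t)\right]
\begin{pmatrix}f\\\tilde f\end{pmatrix}+\begin{pmatrix}0\\sg\end{pmatrix}.
\eqno(21)
$$
The eigenvalues of the first matrix have real parts $\pm\sqrt{n/2}$. The other two matrices are arbitrarily small if $v_0$ is small and $t$ is large. Iterate with the bounded Green function of the first matrix. The iteration converges in the supremum norm with weight $e^{ct}$, for $0<c\le\sqrt n/2$.

This has two consequences. The homogeneous equation has a nonzero solution decaying exponentially in $t$, which must be proportional to $f_0=F|_{\E=0}$. Also, for every $g$ decaying exponentially in $t$ there is a solution with the same property. Subtracting a multiple of $f_0$, we can make it vanish at $s=0$. So there are functions $f_j$ with
$$
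f_j''=qf_j+f_{j-1}\,,\qquad f_j(0)=0\,,\qquad j\ge1\,,
$$
which decay, together with their derivatives, as $\exp(-c_j\sqrt s)$ with $c_j>0$.

The Wronskian of $F$ and $\sum_{j\le J}\E^jf_j$ has derivative $-\E^{J+1}Ff_J$. Integration over $s$ gives
$$
i\Omega(\E)=\sum_{j=0}^J\E^jf_j'(0)-\E^{J+1}\int_0^\infty F(s)f_J(s)\,ds\,.
\eqno(22)
$$
Since $|F|\le1$ at all real energies, (13) follows. $\square$

\sect{5. Analogy with Wigner--von Neumann resonances}

From now on the strengths take finitely many values and $\E=-\kappa^2$. The function $q$ in (7) is then an imaginary Coulomb potential plus terms $e^{iv_as}/s$ of the Wigner--von Neumann type. For real potentials of this type, averaging transformations go back to Harris and Lutz \cite{HL}. Power laws of the Weyl function at first-order resonances were obtained in \cite{HKS,Kl,NS}, and higher-order resonances were studied in \cite{Luk}. We follow the same general strategy. Our potential is complex, and we need an expansion that goes beyond any number of regular terms, so the proof is given in full.

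With $\lambda=-i\kappa$ and $\alpha=n/2\kappa$, equation (12) becomes
$$
y'=-2i\kappa y+\frac\alpha s\,(1-\hat\mu)(1+y)^2\,.
\eqno(23)
$$
Two properties identify the physical solution, i.e.\ the one that corresponds to $F$.

(a) It satisfies $|y|\le1$. Indeed, $(\im\bar FF')'=|F|^2\im q\le0$ and $\bar FF'\to0$. Hence $\kappa|\Phi|^2(1-|y|^2)=\im\bar FF'\ge0$.

(b) Any solution with $y=O(1/s)$ is the physical one. Indeed, $\int^\infty\hat\mu\,ds/s$ converges, so (12) gives $\Phi=O(s^{-\alpha})$.

Propagation from a fixed point $s_0$ to $s=0$ expresses $\Omega$ as a fractional linear function of $y(s_0)$, with coefficients analytic in $\kappa$. The denominator does not vanish on the physical solution, because $F(0)=1$. So it is enough to study $y(s_0)$ for one large $s_0$.

\medskip\noindent
{\it Proof of Theorem 2(i).} Let $\delta>0$ be the distance from $-2\kappa_*$ to ${\cal S}\cup\{0\}$. Consider the sums
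$$
y(s)=\sum_{\sigma\in{\cal S}\cup\{0\}}e^{i\sigma s}\int_0^\infty e^{-ps}y_\sigma(p)\,dp\,,\qquad
\|y\|=\sum_\sigma\int_0^\infty e^{-ps_0}|y_\sigma(p)|\,dp\,.
$$
They form a Banach algebra, in which $|y(s)|\le\|y\|$ for $s\ge s_0$ and $\|1/s\|=1/s_0$. Multiplication by $\hat\mu$ has norm at most one. The inverse of $d/ds+2i\kappa$ divides $y_\sigma(p)$ by $i(\sigma+2\kappa)-p$. Its norm is at most $2/\delta$ for all complex $\kappa$ with $|\kappa-\kappa_*|<\delta/4$.

For large $s_0$, iteration of (23) from $y=0$ therefore converges to a solution that is holomorphic in $\kappa$ and has norm $O(1/s_0)$. The iterates do not depend on $s_0$, so $y=O(1/s)$. By (b), this solution is the physical one for real $\kappa$. $\square$

\medskip\noindent
{\it Reduction near a resonance.} Let $\kappa$ be close to $\kappa_c$, and put
$$
\varepsilon=-2i(\kappa-\kappa_c)=i\,\frac{\E-\E_c}{\kappa_c}+O(|\E-\E_c|^2)\,.
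\eqno(24)
$$
Set $Y_0=1$, and look for trigonometric polynomials $Y_j(s)$ satisfying
$$
Y_j'+2i\kappa Y_j=S_j\,,\qquad
S_j=(j-1)Y_{j-1}+\alpha(1-\hat\mu)\sum_{l=0}^{j-1}Y_lY_{j-1-l}\,.
\eqno(25)
$$
The frequencies of $S_j$ are sums of at most $j$ strengths. For $j<m$ none of them equals $-2\kappa_c$, so (25) can be solved with coefficients analytic in $\kappa$ near $\kappa_c$. For $j=m$ we first remove from $S_m$ its resonant term $c(\kappa)e^{-2i\kappa_cs}$, and then solve in the same way. The sum $Y=\sum_{j=1}^ms^{-j}Y_j$ obeys
$$
Y'+2i\kappa Y-\frac\alpha s(1-\hat\mu)(1+Y)^2=-c(\kappa)\,s^{-m}e^{-2i\kappa_cs}+O(s^{-m-1})\,.
\eqno(26)
$$
The substitution $y=Y+s^{1-m}e^{-2i\kappa_cs}\tilde X$ gives, for bounded $\tilde X$,
$$
\tilde X'=\varepsilon\tilde X+\frac1s\left\{c(\kappa)+[m-1+2\alpha(1-\hat\mu)]\tilde X
+\alpha(1-\hat\mu)s^{1-m}e^{-2i\kappa_cs}\tilde X^2\right\}+O(s^{-2})\,.
$$
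For $m\ge2$ the quadratic term belongs to the remainder. For $m=1$ the mean value of its coefficient is $-\alpha p_+$.

The oscillating parts are removed by $\tilde X=X+(K_1X+K_2X^2)/s$. Here $K_1$ and $K_2$ are bounded primitives of the oscillating parts of the linear and quadratic coefficients, with $K_2=0$ for $m\ge2$. The result is
$$
X'=\varepsilon X+\frac{c+bX+dX^2}s+{\cal R}(s,X,\varepsilon)\,,\qquad
{\cal R}=O\!\left(s^{-2}+|\varepsilon|s^{-1}\right),
\eqno(27)
$$
where
$$
b=\frac n{\kappa_c}+m-1\,,\qquad c=c(\kappa_c)\,,\qquad
d=\begin{cases}-np_+/2\kappa_c\,,&m=1,\\0\,,&m\ge2.\end{cases}
\eqno(28)
$$
The dependence of the coefficients on $\kappa$ has been moved into ${\cal R}$. All frequencies are real and independent of $\kappa$. Hence for large $s$ the remainder is holomorphic in $X$ on any fixed disc and in small complex $\varepsilon$, with the same bound.

\medskip\noindent
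{\it The resonant coefficient.} We claim that
$$
c=-\frac{(in)^m\,{\cal C}}{2i\kappa_c}\,.
\eqno(29)
$$
Regard the terms $p_ae^{iv_as}$ of $\hat\mu$ as independent variables. Then $S_j$ is a polynomial of degree at most $j$ in them, while monomials of frequency $-2\kappa_c$ have degree at least $m$. So only the parts of top degree contribute to $c$. They obey (25) with the term $(j-1)Y_{j-1}$ omitted and $1-\hat\mu$ replaced by $-\hat\mu$. This is the expansion in powers of $h$ of the Riccati equation for
$$
F''+\kappa_c^2F=inh\,\hat\mu F\,,
$$
where $h$ stands for $1/s$ but is treated as a constant.

Only divisors of the resonant monomials are involved. By minimality of $m$, the nonconstant proper divisors have frequencies different from $0$ and $-2\kappa_c$. We may therefore iterate the linear equation, starting from $e^{i\kappa_cs}$. The $l$-th step produces the denominator
$$
\kappa_c^2-(\kappa_c+\sigma_l)^2=\sigma_l(\sigma_m-\sigma_l)\,.
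$$
At the $m$-th step the term $(inh)^m{\cal C}e^{-i\kappa_cs}$ on the right remains uncompensated. To this order, the truncated series solves the equation with $q$ decreased by $(inh)^m{\cal C}e^{-2i\kappa_cs}$. By (12), the residual of its Riccati equation is $(inh)^m{\cal C}e^{-2i\kappa_cs}/2i\kappa_c$. Comparison with (26) gives (29).

For $m=1$ this is $c=-np_-/2\kappa_c$. Thus in all cases $cd\ge0$, and the constants (15) are
$$
\nu=\sqrt{b^2-4cd}\,,\qquad a=(b-\nu)/2\,.
\eqno(30)
$$

\sect{6. Critical behavior}

{\bf Lemma.} {\it Let $b>0$, $c\ne0$, $cd\ge0$, and let $R>0$ satisfy
$$
b>2|d|R\,,\qquad bR>|c|+|d|R^2\,.
\eqno(31)
$$
Let ${\cal R}$ be continuous in $s$ and holomorphic in $|X|<R+1$, $|\varepsilon|<\varepsilon_0$, with the bound (27). For large $s_0$ and small purely imaginary $\varepsilon$, equation (27) has exactly one solution with $|X|\le R$ on $[s_0,\infty)$. With the notation (16), (30),
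$$
X(s_0,\varepsilon)={\cal P}_0(\varepsilon)-c\,G\,H(s_0)\,\Xi_\nu(\varepsilon)+O(|\varepsilon|^{\nu+\eta})\,.
\eqno(32)
$$
Here ${\cal P}_0$ is a polynomial of degree at most $\nu$ and $\eta>0$. The function $H(s)=s^\nu[1+O(1/s)]$ is a nowhere vanishing solution of the equation linearized about $X(s,0)$ at $\varepsilon=0$.}

\medskip\noindent
{\it Proof.} Condition (31) implies $\nu>0$. Below, $\eta$ denotes a small positive number that may decrease from line to line.

\medskip\noindent
{\it 1. Stability.} By (31), $d|X|^2/ds>0$ on the circle $|X|=R$. So the disc is invariant under evolution towards smaller $s$. A solution in the disc is obtained as a limit of solutions vanishing at points that tend to infinity.

Let another function stay in the disc and satisfy (27) up to an error $f(s)$. Its difference $\delta X$ from the solution obeys $\delta X'=\Lambda\,\delta X+f$, where $\re\Lambda\ge\vartheta/s$ and $\vartheta=(b-2|d|R)/2>0$. Since $\delta X$ is bounded,
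$$
|\delta X(s)|\le\int_s^\infty(s/t)^\vartheta\,|f(t)|\,dt\,.
\eqno(33)
$$
In particular, the solution is unique.

\medskip\noindent
{\it 2. The equation with ${\cal R}=0$.} In the variable $\zeta=\varepsilon s$ it reads
$$
\zeta\,\frac{dW}{d\zeta}=c+(b+\zeta)W+dW^2\,.
\eqno(34)
$$
Let $U_a=U(a,1-\nu,\zeta)$ be the Tricomi function. It satisfies \cite[Sec.13.3]{DLMF}
$$
\zeta U_a'=-aU_a+a(a+\nu)U_{a+1}\,,\qquad
\zeta U_{a+1}'=(a+\nu+\zeta)U_{a+1}-U_a\,.
$$
Since $2a+\nu=b$ and $a(a+\nu)=cd$, the function $W=-c\,U_{a+1}/U_a$ solves (34). It behaves as $-c/\zeta$ at infinity along the imaginary axis. By the invariance of the disc, $|W|\le R$ on this whole axis.

For small $\zeta$, the function $U_a$ is a polynomial of degree at most $\nu$ with constant term $\Gamma(\nu)/\Gamma(a+\nu)$, plus $\Xi_\nu(\zeta)/\Gamma(a)$, plus terms of higher order \cite[Sec.13.2]{DLMF}. Taking the ratio, we find
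$$
W(\zeta)=\sum_{0\le j\le\nu}W_j\zeta^j-c\,G\,\Xi_\nu(\zeta)+O(|\zeta|^{\nu+\eta})\,,\qquad
W_0=-\frac{2c}{b+\nu}\,.
\eqno(35)
$$
Note that $b+2dW_0=\nu$. Put $g_j=W_{j-1}+d\sum_{l=1}^{j-1}W_lW_{j-l}$. Substitution of the series into (34) gives $(j-\nu)W_j=g_j$ for $1\le j<\nu$. For integer $\nu$ it also gives $-cG\,\Xi_\nu(\zeta)=g_\nu\zeta^\nu\ln\zeta$.

Now apply (33) to $W(\varepsilon s)$, which is the constant $W_0$ for $\varepsilon=0$. We obtain, uniformly in $s\ge s_0$,
$$
X(s,\varepsilon)=W(\varepsilon s)+O(1/s+|\varepsilon|)\,.
\eqno(36)
$$

\noindent
{\it 3. An approximate solution for small $\varepsilon s$.} Let $X_0(s)=X(s,0)=W_0+O(1/s)$. The linearized equation is $H'=\Lambda_0H$ with $\Lambda_0=\nu/s+O(s^{-2})$. It therefore has a solution $H$ as stated.

Substituting a formal series $\sum\varepsilon^jX_j$ into (27) gives $X_j'=\Lambda_0X_j+Q_j$, where $Q_j$ depends only on $X_0,\dots,X_{j-1}$. Assume that $X_l=W_ls^l+O(s^{l-1})$ for $l<j$. On a complex disc $|\varepsilon|\le{\rm const}/s$ with a small constant, the sum $\sum_{l<j}\varepsilon^lX_l$ stays in the domain of ${\cal R}$, and ${\cal R}=O(s^{-2})$. By Cauchy's inequality, ${\cal R}$ contributes $O(s^{j-2})$ to $Q_j$. Hence
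$$
Q_j=X_{j-1}+\frac ds\sum_{l=1}^{j-1}X_lX_{j-l}+O(s^{j-2})=g_js^{j-1}+O(s^{j-2})\,.
$$
For $1\le j<\nu$ we can therefore define
$$
X_j(s)=-H(s)\int_s^\infty\frac{Q_j(t)}{H(t)}\,dt=W_js^j+O(s^{j-1})\,,
$$
which continues the induction. Put $\hat X=\sum_{0\le j<\nu}\varepsilon^jX_j+X_{\rm sing}$, where
$$
X_{\rm sing}=\begin{cases}-c\,G\,\Xi_\nu(\varepsilon)\,H(s)\,,&\nu\mbox{ non-integer},\\[1mm]
\displaystyle\varepsilon^\nu H(s)\left[g_\nu\ln(\varepsilon s)+W_\nu
-\int_s^\infty\left(\frac{Q_\nu}{H}-\frac{g_\nu}t\right)dt\right],&\nu\mbox{ integer}.\end{cases}
$$
The function $X_{\rm sing}$ solves the linearized equation, with the source $\varepsilon^\nu Q_\nu$ in the integer case. It is $O(|\zeta|^\nu|\ln\zeta|)$. Comparison with (35) gives, for small $\zeta=\varepsilon s$,
$$
\hat X=W(\zeta)+O(1/s+|\zeta|^{\nu+\eta})\,.
\eqno(37)
$$

We next estimate the error with which $\hat X$ satisfies (27). On the complex disc used above, the right-hand side of (27) is $O(1/s)$. So the uncancelled powers $\varepsilon^j$, all of which have $j>\nu$, contribute $O(s^{-1}|\zeta|^{\nu+\eta})$. The terms involving $X_{\rm sing}$ beyond the linearization are $O\big(s^{-1}(|\zeta|+|X_{\rm sing}|)|X_{\rm sing}|\big)$. The total error is thus $f=O(s^{-1}|\zeta|^{\nu+\eta})$.

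\medskip\noindent
{\it 4. Matching.} Choose $s_1=|\varepsilon|^{-\beta}$ with $\nu/(\nu+1)<\beta<1$. On $[s_0,s_1]$ the difference $\delta X=\hat X-X$ obeys $\delta X'=\Lambda\,\delta X+f$. By (35)--(37),
$$
\Lambda=\frac\nu s+O\!\left(s^{-2}+s^{-1}|\varepsilon s|^\eta\right),\qquad
\delta X(s_1)=O\!\left(s_1^{-1}+|\varepsilon s_1|^{\nu+\eta}\right).
$$
The integral of $|\Lambda-\nu/s|$ over this interval is bounded uniformly in $\varepsilon$. Consequently
$$
|\delta X(s_0)|\le{\rm const}\left[s_1^{-\nu}|\delta X(s_1)|
+\int_{s_0}^{s_1}s^{-\nu-1}|\varepsilon s|^{\nu+\eta}ds\right]
=O\!\left(|\varepsilon|^{\beta(\nu+1)}+|\varepsilon|^{\nu+\eta(1-\beta)}\right).
$$
Both exponents exceed $\nu$. Since $\hat X(s_0)$ consists of the first two terms of (32), the Lemma follows. $\square$

\medskip\noindent
{\it Proof of Theorem 2(ii).} By (29), $c\ne0$. We check that the Lemma applies and that its solution is the physical one.

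For $m\ge2$ we have $d=0$, and any $R>|c|/b$ satisfies (31). The solution of the Lemma gives $y=O(1/s)$, so it is physical by property (b) of Sec.5.

For $m=1$, conditions (31) read $p_+R<1$ and $2R>p_-+p_+R^2$. They hold for $R$ slightly larger than one, because $p_+\le1-p_-<1$. By property (a), the physical solution has $|X|\le1+O(1/s)$. It therefore coincides with the solution of the Lemma.

In both cases $\Omega$ is a holomorphic function of $X(s_0)$ and $\varepsilon$. So (32) gives an expansion of the same form for $\Omega$. Its singular term is $-cG\,\Xi_\nu(\varepsilon)\,\delta\Omega$, where $\delta\Omega$ is the linear response to the variation $\delta X=H(s)$ at $\varepsilon=0$. To find this response, use the constancy of the Wronskian of $F$ and its variation. By (8) and (11), at every $s$,
$$
i\,\delta\Omega=F\,\delta F'-F'\delta F=-2i\kappa_c\Phi^2\,\delta y\,.
\eqno(38)
$$
The substitutions of Sec.5 give $\delta y=s^{\nu+1-m}e^{-2i\kappa_cs}[1+O(1/s)]$. The right-hand side of (38) is constant, and it is nonzero because $\Phi$ and $H$ do not vanish. Hence the limit (18) exists, $Z\ne0$, and $\delta\Omega=-2\kappa_cZ$.

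The singular term is therefore $2\kappa_cc\,G\,Z\,\Xi_\nu(\varepsilon)$. Together with (24) and (29), this is (17). $\square$

\sect{7. Detection of the phase transitions}

We use the correspondence of \cite{BS}. For a waveguide with cutoff frequency $\omega_0$, filled by a medium with light velocity $\tilde c$, the energy is $\E=(\omega^2-\omega_0^2)/\tilde c^2$. A short region of increased permittivity is an attractive scatterer. Feeding guides with a lower cutoff provide $\Delta>0$. As in \cite{BS}, we neglect losses and the frequency dependence of the strengths.

Theorem 1 then gives a transition of infinite order at $\omega_0$ and none above it. For identical attractive defects, Theorem 2 gives the remaining critical frequencies,
$$
\omega_m^2=\omega_0^2-\tilde c^{\,2}m^2v^2/4\,,
\eqno(39)
$$
as long as they lie above the cutoff of the feeding guides. They do not depend on the concentration, whereas the exponents (19) vary continuously with it. The first transition is a cusp with $\nu_1<1$ for $n<v/2$. It is exactly a square root singularity for $n=v/4$, i.e.\ for one defect per two decay lengths of the defect mode.

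There are two ways to observe these transitions.

1. {\it Intensity.} For a wave incident from the left, the envelope at depth $x$ is, up to bounded factors, the ratio of the norms of the transfer matrices of $[x,L]$ and $[0,L]$. At fixed $x/L>0$ and $L\to\infty$, its logarithm divided by $x$ converges in probability to $-\gamma$. The slope of the logarithmic intensity profile thus has the singularity (17), and so does $\ln\rho/L$.

2. {\it Phase.} By (9), the harmonic $\langle e^{-il\psi}\rangle$ has the singular term of (17) multiplied by ${\cal B}_l(\E_c)$. The ensemble is mirror symmetric, so $\chi$ has the same distribution as $\pi-\psi$. The ratio $B/A$ at an interior point is the reflection amplitude of the remaining part of the sample. Hence the same distribution governs the phase of the standing wave far from the exit, which is accessible to the near-field method of \cite{BS}.

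These results should be compared with the prediction of \cite{BS}. The model (3) includes arbitrarily dense and weak scatterers with zero mean, and in it the measurable phase distribution has no singular point inside the allowed band. Nor can $P(\psi)$ be singular while $\Omega$ is regular. In particular, the indicator $\langle w\rangle$ with $w=-\cot(\psi/2)$, suggested in \cite{BS}, has the principal value $-\gamma/k$. It is proportional to the growth rate of $\ln\rho$.

The power-law transitions are an effect of the discreteness of the scatterers. By (19), $\nu_m\ge2\sqrt{2n/v}-1$, and (20) also grows without bound as $n/v\to\infty$. This agrees with the Gaussian white noise limit, in which $\Omega$ is a ratio of Airy functions without real singularities \cite{H65,GTT}.

\sect{8. Conclusion}

For randomly placed point scatterers, the distribution of the transfer matrix phase undergoes true phase transitions, at the same energies as the complex Lyapunov exponent. The band edge is always a transition point of infinite order, and there are no transitions above it. Below it, scatterers with finitely many strengths produce the power-law transitions (17). These form a discrete cascade for attractive scatterers and for strengths $\pm v$, and a dense set for suitable incommensurate strengths.

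Several questions are left open. The factor $Z$ is determined by (7) and is proved to be nonzero, but we have no closed form for it. For general mixtures of signs the sum (14) may vanish, and the exponent at such a level is not determined here. All results concern the limit $L\to\infty$ without absorption. We have not treated the rounding of the singularities in a finite lossy sample, or the relaxation rates of $P(\chi)$ discussed in \cite{S24a}.

\end{document}
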